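\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Energy balance and strong convergence]{Energy balance and strong convergence in forced two-dimensional ideal flow: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For vanishing viscosity limits of forced flow on the two-dimensional torus, Jin, Lanthaler, Lopes Filho and Nussenzveig Lopes assert that three properties are equivalent: energy balance of the limit, strong convergence in $L^2_tL^2_x$, and strong convergence in $C_tL^2_x$. We give a short proof that the first two are equivalent, based on one weak--strong pairing. We then show by an explicit example that they do not imply the third, so the assertion is false as stated. Convergence in $C_tL^2_x$ is instead equivalent to energy balance of the weakly continuous representative at every time.
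\end{abstract}

\maketitle

\section{Introduction}

This article is about the kinetic energy of two-dimensional ideal flows that are limits of viscous flows driven by an external force. For a smooth ideal flow, the change in kinetic energy equals the work done by the force. For a weak solution this balance can fail, and one would like to read off from the viscous approximation whether it does.

Cheskidov, Lopes Filho, Nussenzveig Lopes and Shvydkoy \cite{CLNS} used the viscous enstrophy identity to prove conservation of energy for unforced limits with initial vorticity in $L^p$, $p>1$. Forces were included in \cite{LN}. Lanthaler, Mishra and Par\'es-Pulido \cite{LMP} showed that, without force, conservation of energy is equivalent to strong convergence of the approximation. The main result of Jin, Lanthaler, Lopes Filho and Nussenzveig Lopes \cite[Theorem 2.8]{JLLN} treats forces that converge strongly in $L^2_tL^2_x$. It asserts the equivalence of (1) energy balance, (2) convergence in $L^2_tL^2_x$, and (3) convergence in $C_tL^2_x$.

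The substantial implication is (2)$\Rightarrow$(1). In \cite{LMP,JLLN} it is proved with structure functions, an interpolation inequality and a superquadratic differential inequality. De Rosa and Park \cite{DP2} replaced these tools by a direct estimate of the dissipation. The simplest argument we know of that allows a force is that of De Rosa and Yuzbasioglu \cite{DY}, who treat a family of active scalar equations. It has three parts: a higher-order bound on $(\delta,T)$; a frequency splitting of the dissipation on $(\delta,T)$, controlled by a modulus of compactness; and an estimate of the dissipation on $(0,\delta)$, uniform in the viscosity. These give absence of anomalous dissipation, from which energy balance is then deduced.

We keep only the first part, in time-weighted form. It says that $\sqrt t\,\nu\Delta u^\nu$ is bounded in $L^2_tL^2_x$, so this field tends weakly to zero. Pairing it with $\sqrt t\,u^\nu$ shows that the energy defect of the limit is constant in time, and semicontinuity at $t=0$ shows that the constant is zero. Energy balance and absence of anomalous dissipation come out together. There is no cutoff in time or frequency, no mollification, no uniform estimate of the initial layer and no passage to subsequences. The higher-order bound is not new, see \cite{DP1,DP2,DY}, and semicontinuity at $t=0$ is also used in \cite{LMP,DP1,JLLN}. The remaining implications follow from one identity, a rearrangement of the standard argument of \cite{LMP,JLLN} that weak convergence and convergence of norms give strong convergence.

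We do not prove the three-way equivalence in the form stated in \cite{JLLN}, because \emph{the implication} (2)$\Rightarrow$(3) \emph{is false}. We construct a flow satisfying all the hypotheses, together with (1) and (2), whose energy escapes to infinitely small scales at one instant and immediately returns. We also determine exactly what must be added to (1) to obtain (3). We have not found this failure noted in the literature.

The example draws on earlier ideas. Rearranging a parallel flow by a force that is small in $L^2$ goes back to Shnirelman \cite{Sh}. Infinitely many dyadic mixing steps in finite time appear in Depauw's example for the transport equation \cite{De}. In three dimensions, Cheskidov \cite{Ch} used mixing followed by unmixing to obtain a discontinuous limit without anomalous dissipation. Our construction is explicit and uses no result from these works.

\emph{Overview:} Section \ref{sec:setting} contains the definitions, the corrected equivalence (Theorem \ref{thm:main}) and the statement of the counterexample (Theorem \ref{thm:example}). Section \ref{sec:proof} is the complete proof of Theorem \ref{thm:main}. The counterexample is built in Section \ref{sec:example}.

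\section{Problem setting}\label{sec:setting}

Fix $T>0$ and let $\T^2=\R^2/\Z^2$; the choice of period is immaterial. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\T^2)$. We abbreviate $L^p((0,T);L^2(\T^2))$ to $L^p_tL^2_x$ and $C([0,T];L^2(\T^2))$ to $C_tL^2_x$. All initial data belong to $L^2(\T^2)$, all forces belong to $L^2_tL^2_x$, and both are divergence-free.

The Navier--Stokes equations with viscosity $\nu>0$ read
\begin{equation}\label{eq:ns}
\begin{gathered}
\partial_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\\
\dv u^\nu=0,\qquad u^\nu(0)=u_0^\nu .
\end{gathered}
\end{equation}
A weak solution of the Euler equations with data $u_0$ and force $f$ is a divergence-free field $u\in L^\infty_tL^2_x$ that satisfies the same system with $\nu=0$, tested against divergence-free fields in $C_c^\infty(\T^2\times[0,T))$.

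The only results we quote are the following classical facts \cite[Part I, \S\S2--3]{Te}. (The zero-mean normalization used there is removed by passing to a frame that moves with the mean velocity.) Problem \eqref{eq:ns} has a unique weak solution $u^\nu\in C_tL^2_x\cap L^2_tH^1_x$, and on $[0,T]$
\begin{equation}\label{eq:energy}
\tfrac12\|u^\nu(t)\|^2+Z^\nu(t)=W^\nu(t),
\end{equation}
where
\[
Z^\nu(t):=\nu\int_0^t\|\nabla u^\nu\|^2\,d\tau,\qquad
W^\nu(t):=\tfrac12\|u^\nu_0\|^2+\int_0^t\langle f^\nu,u^\nu\rangle\,d\tau .
\]
If $u^\nu(s)\in H^1$, then $u^\nu\in C([s,T];H^1)\cap L^2((s,T);H^2)$ and $\partial_tu^\nu\in L^2((s,T);L^2)$. Finally, $\langle v\cdot\nabla v,\Delta v\rangle=0$ for divergence-free $v\in H^2(\T^2)$.

\begin{definition}\label{def:real}
Let $u$ be a weak solution of the Euler equations with data $u_0$ and force $f$. A sequence of solutions $u^\nu$ of \eqref{eq:ns}, $\nu\to0$, is a \textbf{physical realization} of $u$ if $u_0^\nu\to u_0$ strongly in $L^2(\T^2)$, $f^\nu\rightharpoonup f$ weakly in $L^1_tL^2_x$, and $u^\nu\rightharpoonup u$ weakly-$*$ in $L^\infty_tL^2_x$.
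\end{definition}

\begin{definition}
The \textbf{energy defect} of $u$ is
\[
D(t):=W(t)-\tfrac12\|u(t)\|^2,\qquad
W(t):=\tfrac12\|u_0\|^2+\int_0^t\langle f,u\rangle\,d\tau .
\]
The solution $u$ is \textbf{energy balanced} if $D(t)=0$ for almost every $t\in[0,T]$.
\end{definition}

These are the notions used in \cite{JLLN}. In the setting below, $u$ has a weakly continuous representative $[0,T]\to L^2(\T^2)$, by Lemma \ref{lem:limits}. We always use this representative, so that $D(t)$ is defined for every $t$.

\begin{theorem}\label{thm:main}
Let $u^\nu$ be a physical realization of $u$, with $f^\nu\to f$ strongly in $L^2_tL^2_x$.

\textup{(a)} The following are equivalent, and they imply $Z^\nu(T)\to0$:
\begin{itemize}
\item[(1)] $u$ is energy balanced;
\item[(2)] $u^\nu\to u$ strongly in $L^2_tL^2_x$.
\end{itemize}

\textup{(b)} The following are equivalent:
\begin{itemize}
\item[(1$'$)] $D(t)=0$ for every $t\in[0,T]$;
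\item[(1$''$)] $u$ is energy balanced and $u\in C_tL^2_x$;
\item[(3)] $u^\nu\to u$ strongly in $C_tL^2_x$.
\end{itemize}
\end{theorem}

The two groups of conditions are different.

\begin{theorem}\label{thm:example}
For every $T>0$ there exist a bounded weak solution $u$ of the Euler equations, with force $f\in L^\infty_tL^2_x$, and a physical realization of $u$ by smooth fields $u^\nu$, with $f^\nu\to f$ strongly in $L^2_tL^2_x$, such that (1) and (2) hold but
\[
u(T/2)=0,\qquad \inf_{t\ne T/2}\|u(t)\|>0 .
\]
In particular $u$ has no representative in $C_tL^2_x$, and no subsequence of $u^\nu$ converges in $C_tL^2_x$.
\end{theorem}

\begin{remark}
The gap in \cite{JLLN} is in Step 1 of the proof of Proposition 3.15, which claims that $u\in C_tL^2_x$. That step combines continuity of $\|u(t)\|$ (Remark 2.3 there) with weak continuity of $u$ (Lemma 3.3 there). Each property is obtained by modifying $u$ on a null set of times, and the two modifications need not agree. Reading ``energy balanced'' as (1$'$) does not rescue the statement, since (2)$\Rightarrow$(3) does not involve that notion.
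\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The hypotheses of Theorem \ref{thm:main} are in force throughout this section.

\subsection{{\it A priori} estimates}

A weakly-$*$ convergent sequence is bounded, so $\sup_{\nu,t}\|u^\nu(t)\|<\infty$. By \eqref{eq:energy}, also $\sup_\nu Z^\nu(T)<\infty$.

\begin{lemma}\label{lem:limits}
The solution $u$ has a weakly continuous representative, with $u(0)=u_0$. Uniformly on $[0,T]$, we have $W^\nu\to W$ and $\langle u^\nu,\phi\rangle\to\langle u,\phi\rangle$ for each $\phi\in L^2(\T^2)$.
\end{lemma}

\begin{proof}
The functions $W^\nu$ are bounded in $H^1(0,T)$. They converge pointwise to $W$, because $f^\nu$ converges strongly and $u^\nu$ weakly in $L^2_tL^2_x$. Hence they converge uniformly.

For smooth divergence-free $\phi$,
\[
\frac{d}{dt}\langle u^\nu,\phi\rangle=\int_{\T^2}u^\nu\otimes u^\nu:\nabla\phi\,dx+\nu\langle u^\nu,\Delta\phi\rangle+\langle f^\nu,\phi\rangle .
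\]
So the functions $\langle u^\nu,\phi\rangle$ are also bounded in $H^1(0,T)$. They converge weakly in $L^2(0,T)$, hence uniformly. By density, and since $u^\nu$ is orthogonal to gradients, uniform convergence extends to all $\phi\in L^2(\T^2)$. Thus $u^\nu(t)$ has a weak limit for every $t$, and this limit is the required representative.
\end{proof}

\subsection{From energy balance to strong convergence}

Expanding the square and using \eqref{eq:energy}, we have at every time
\begin{equation}\label{eq:identity}
\tfrac12\|u^\nu-u\|^2+Z^\nu=D+(W^\nu-W)-\langle u^\nu-u,u\rangle .
\end{equation}
If $D=0$ almost everywhere, the integral of the right-hand side over $(0,T)$ tends to zero. Since $Z^\nu\ge0$, this proves (1)$\Rightarrow$(2).

\subsection{From strong convergence to energy balance}

\begin{proposition}\label{prop:key}
If $u^\nu\to u$ in $L^2_tL^2_x$, then $D=0$ almost everywhere and $Z^\nu(T)\to0$.
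\end{proposition}

\begin{proof}
For almost every $s$ we have $u^\nu(s)\in H^1$. On $(s,T)$, take the inner product of \eqref{eq:ns} with $-2\nu\Delta u^\nu$:
\[
\frac d{dt}\,\nu\|\nabla u^\nu\|^2+2\|\nu\Delta u^\nu\|^2=-2\langle f^\nu,\nu\Delta u^\nu\rangle\le\|\nu\Delta u^\nu\|^2+\|f^\nu\|^2 .
\]
Integrating over $t\in(s,T)$ and then over $s\in(0,T)$ gives
\[
\int_0^Tt\,\|\nu\Delta u^\nu\|^2\,dt\le Z^\nu(T)+T\|f^\nu\|_{L^2_tL^2_x}^2 .
\]
So $\sqrt t\,\nu\Delta u^\nu$ is bounded in $L^2_tL^2_x$. It tends to zero in distributions, because $u^\nu$ is bounded, and therefore weakly in $L^2_tL^2_x$. Since $\sqrt t\,u^\nu$ converges strongly,
\begin{align*}
\int_0^T|Z^\nu(T)-Z^\nu(s)|\,ds&=\int_0^Tt\,\nu\|\nabla u^\nu\|^2\,dt\\
&=-\int_0^T\big\langle\sqrt t\,\nu\Delta u^\nu,\sqrt t\,u^\nu\big\rangle\,dt\longrightarrow0 .
\end{align*}
But $Z^\nu=W^\nu-\frac12\|u^\nu\|^2\to D$ in $L^1(0,T)$, so the constants $Z^\nu(T)$ converge to $D$ in $L^1(0,T)$. That is, $D$ equals the constant $c:=\lim Z^\nu(T)\ge0$ almost everywhere. As $u$ is weakly continuous, $D$ is upper semicontinuous, and $c\le\limsup_{t\to0}D(t)\le D(0)=0$.
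\end{proof}

This proves part (a).

\subsection{Convergence in $C_tL^2_x$}\label{sec:uniform}

If (3) holds, then $u$ is a uniform limit of continuous functions, and it is energy balanced by Proposition \ref{prop:key}. This is (1$''$). If (1$''$) holds, then $D$ is continuous and vanishes almost everywhere, which gives (1$'$).

Assume (1$'$). Then $\|u(t)\|$ is continuous, so the weakly continuous function $u$ is strongly continuous and its range is compact. The convergence in Lemma \ref{lem:limits} is therefore uniform over $\phi$ in this range. Hence the right-hand side of \eqref{eq:identity} tends to zero uniformly on $[0,T]$, which is (3). The proof of Theorem \ref{thm:main} is complete. \qed

\begin{remark}
The last argument applies to any compact subset of $\{D=0\}$. Thus (1) does imply uniform convergence on every compact subset of this set of full measure.
\end{remark}

\begin{remark}\label{rem:weak}
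If $u^\nu\to u$ strongly, then Lemma \ref{lem:limits} and Proposition \ref{prop:key} only require $f^\nu\rightharpoonup f$ weakly in $L^2_tL^2_x$, with the same proofs. This recovers \cite[Proposition 3.12 and Corollary 3.13]{JLLN}.
\end{remark}

\section{A counterexample}\label{sec:example}

In this section points of $\T^2$ are written $(x,y)$, and $v=(v_1,v_2)$. We consider flows made of thin layers that slide over one another with horizontal velocities $\pm1$. Only a small vertical force is needed to reorder the layers. Repeated reordering makes $v_1$ oscillate faster and faster while $|v_1|$ stays equal to $1$.

\subsection{Layered flows}

\begin{definition}\label{def:layered}
A vector field $v(x,y,t)$, $\Z^2$-periodic in $(x,y)$, is \textbf{layered} if each $(x_0,t_0)$ has an open neighborhood $O$ with the following property. There are smooth functions $\eta_k(x,t)$ on $O$, constants $c_k\in\{\pm1\}$, $k\in\Z$, and an integer $m\ge1$ such that, with $X_k:=\partial_t+c_k\partial_x$,
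\[
\eta_k\le\eta_{k+1},\qquad \eta_{k+m}=\eta_k+1,\qquad X_k(\eta_{k+1}-\eta_k)=0,
\]
and
\[
v=V_k:=(c_k,X_k\eta_k)\quad\text{in the $k$-th layer }\{\eta_k<y<\eta_{k+1}\}.
\]
\end{definition}

Layers are allowed to pinch to zero thickness. For a smooth field let $A[v]:=\partial_tv+v\cdot\nabla v$. For a layered field we define $A[v]$ almost everywhere by the same formula inside the layers, so that $A[v]=X_kV_k=(0,X_k^2\eta_k)$ in the $k$-th layer.

The next lemma shows that the vortex sheets between the layers can be smoothed at negligible cost in force. Fix a smooth $\rho\ge0$ supported in $[-1,1]$ with integral $1$, and put $\rho_\epsilon(y)=\epsilon^{-1}\rho(y/\epsilon)$. Let $J_\epsilon$ denote convolution with $\rho_\epsilon$ in the variable $y$ alone.

\begin{lemma}\label{lem:smooth}
If $v$ is layered, then $J_\epsilon v$ is smooth and divergence-free. For every bounded interval $I$, as $\epsilon\to0$,
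\[
J_\epsilon v\to v\quad\text{and}\quad A[J_\epsilon v]\to A[v]\qquad\text{in }L^2(\T^2\times I).
\]
\end{lemma}

\begin{proof}
By a finite covering, we may work with $(x,t)$ in a closed disc $Q\subset O$, with $y\in[0,1]$ and $\epsilon\le1$. Only finitely many indices then contribute to the sums below. Set
\[
\theta_k=\int_{y-\eta_{k+1}}^{y-\eta_k}\rho_\epsilon(z)\,dz,\qquad r_k=\rho_\epsilon(y-\eta_k).
\]
Then $\theta_k\ge0$, $\sum_k\theta_k=1$, and $J_\epsilon v=\sum_k\theta_kV_k$ is smooth.

\textbf{Step 1: the equation.} Let $L_j=\partial_t+V_j\cdot\nabla$. The vertical distance from the graph of $\eta_k$ to the $j$-th layer is the smooth nonnegative function
\[
d_{jk}=\eta_j-\eta_k\quad(j\ge k),\qquad d_{jk}=\eta_k-\eta_{j+1}\quad(j<k).
\]
Since $X_j\eta_j=X_j\eta_{j+1}$, we have
\begin{equation}\label{eq:slip}
L_j(y-\eta_k)=X_j\eta_j-X_j\eta_k=\pm X_jd_{jk}.
\end{equation}
Also $L_j\theta_k=r_kL_j(y-\eta_k)-r_{k+1}L_j(y-\eta_{k+1})$. As $d_{jj}=d_{j,j+1}=0$, it follows that $L_j\theta_j=0$. Each $V_j$ is divergence-free, so
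\[
\dv J_\epsilon v=\sum_jV_j\cdot\nabla\theta_j=-\partial_t\sum_j\theta_j=0 .
\]
Next, $\partial_t+J_\epsilon v\cdot\nabla=\sum_j\theta_jL_j$. Summation by parts in $k$ gives
\begin{equation}\label{eq:acc}
A[J_\epsilon v]=\sum_{j,k}\theta_j\theta_k\,X_jV_k+\sum_{j,k}\theta_jr_k\,L_j(y-\eta_k)\,(V_k-V_{k-1}).
\end{equation}

\textbf{Step 2: the limit.} At a point of the $k$-th layer, $\theta_k=1$ for small $\epsilon$. By dominated convergence, $J_\epsilon v\to v$ in $L^2$, and the first sum in \eqref{eq:acc} tends to $A[v]$ in $L^2$.

Fix a term of the second sum and write $d=d_{jk}$. The term vanishes unless $y$ is within $\epsilon$ of both $\eta_k$ and $[\eta_j,\eta_{j+1}]$, which forces $d\le2\epsilon$. Since $d$ is smooth and nonnegative near $Q$, it satisfies Glaeser's inequality $|\nabla_{x,t}d|^2\le2Md$ on $Q$ for some $M$. Indeed, for $M$ large and all $q\in Q$, Taylor's formula gives
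\[
0\le d\big(q-\nabla d(q)/M\big)\le d(q)-|\nabla d(q)|^2/(2M).
\]
Using \eqref{eq:slip} and $\int r_k^2\,dy\le C/\epsilon$, we bound the squared $L^2$ norm of the term by
\[
\frac C\epsilon\int_{Q\cap\{d\le2\epsilon\}}d(x,t)\,dx\,dt\le2C\,\big|Q\cap\{0<d\le2\epsilon\}\big| .
\]
These sets decrease to the empty set as $\epsilon\to0$, so the bound tends to zero.
\end{proof}

\subsection{Exchanging two streams}\label{sec:swap}

We construct a field $w$ on the strip $0<y<2$ in which two opposite streams trade places. Let $S$ be smooth and nonincreasing, with $S=1$ on $(-\infty,0]$ and $S=0$ on $[1,\infty)$. The function $\chi(s)=S(s-1)-S(s)$ is nonnegative, vanishes outside $(0,2)$, and satisfies $\sum_{i\in\Z}\chi(s-i)=1$. For $(x,t)\in\R^2$ and $i\in\Z$ put
\begin{align*}
\eta_{2i}&=S(x-t-i)+S(x+t-i),& c_{2i}&=1,\\
\eta_{2i+1}&=S(x-t-i-1)+S(x+t-i),& c_{2i+1}&=-1 .
\end{align*}
The thicknesses of the layers are
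\[
\eta_{2i+1}-\eta_{2i}=\chi(x-t-i),\qquad\eta_{2i+2}-\eta_{2i+1}=\chi(x+t-i).
\]
Hence $\eta_k\le\eta_{k+1}$ and $X_k(\eta_{k+1}-\eta_k)=0$. On any bounded set of $(x,t)$, we have $\eta_k=0$ for all sufficiently negative $k$ and $\eta_k=2$ for all sufficiently large $k$. So finitely many layers fill the strip there. Define $w=V_k$ in the $k$-th layer, that is,
\[
V_{2i}=\big(1,\,2S'(x+t-i)\big),\qquad V_{2i+1}=\big(-1,\,-2S'(x-t-i-1)\big).
\]
The field $w$ is $1$-periodic in $x$, because $\eta_k(x+1,t)=\eta_{k-2}(x,t)$. Both $w$ and $A[w]$ are bounded.

\begin{lemma}\label{lem:swap}
For $t\le-1$ we have $w=(-1,0)$ on $0<y<1$ and $w=(1,0)$ on $1<y<2$. For $t\ge1$ the two values are interchanged.
\end{lemma}

\begin{proof}
Let $|t|\ge1$, and suppose that the layers $2i$ and $2j+1$ have positive thickness at $(x,t)$. Then $x-t-i$ and $x+t-j$ lie in $(0,2)$. Consequently
\[
x+t-i\in(2t,2t+2),\qquad x-t-j-1\in(-2t-1,-2t+1).
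\]
Both intervals are disjoint from $[0,1]$, so $w_2=0$ in both layers.

Moreover $|2t-(j-i)|<2$. For $t\le-1$ this gives $j<i$, so all odd layers lie below all even layers. For $t\ge1$ it gives $j>i$, and the order is reversed. Each of the two families has total thickness $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

\textbf{Step 1: a cascade and its reversal.} Let $\sigma$ be $1$-periodic, equal to $-1$ on $(0,\frac12)$ and to $1$ on $(\frac12,1)$. The shear flows
\[
U_n=(\sigma(2^ny),0),\qquad n\ge1,
\]
tend weakly to zero in $L^2(\T^2)$. On the four quarters of one period, $U_n$ has signs $(-,-,+,+)$. Exchanging the two middle quarters produces $U_{n+1}$. Set
\[
h_n=2^{-n-2},\qquad\ell_n=n^{-2},\qquad\tau_n=4\sum_{j\ge n}\ell_j,\qquad t_n=-\tau_n+2\ell_n .
\]
For $t\in[-\tau_n,-\tau_{n+1}]$ let $v(t)$ be $4h_n$-periodic in $y$. It equals $U_n$ for $0<y<h_n$ and $3h_n<y<4h_n$, and for $h_n<y<3h_n$ it is given by
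\[
v=\Big(w_1,\frac{h_n}{\ell_n}w_2\Big)\Big(\frac x{\ell_n},\frac{y-h_n}{h_n},\frac{t-t_n}{\ell_n}\Big).
\]
This field is $1$-periodic in $x$, since $1/\ell_n$ is an integer. It is layered. In each period its interfaces are the graphs $h_n+h_n\eta_k(x/\ell_n,(t-t_n)/\ell_n)$, of which finitely many are needed locally, and the lines $y=0$ and $y=4h_n$. We have
\begin{equation}\label{eq:bounds}
|v_1|=1,\qquad|v_2|\le\frac{Ch_n}{\ell_n}\le Cn^22^{-n},\qquad|A[v]|\le\frac{Ch_n}{\ell_n^2}\le Cn^42^{-n}.
\end{equation}
By Lemma \ref{lem:swap}, $v=U_n$ on the first quarter of the time interval $[-\tau_n,-\tau_{n+1}]$ and $v=U_{n+1}$ on the last quarter. Put $v=U_1$ for $t\le-\tau_1$. The pieces then join to a layered field for $t<0$.

For $t>0$ define
\[
v(x,y,t)=(v_1,-v_2)(-x,y,-t).
\]
This reflection fixes each $U_n$. It maps layered fields to layered fields, with interfaces $\eta_k(-x,-t)$, and it preserves the bounds \eqref{eq:bounds}. Thus $v$ and $g:=A[v]$ are defined for $t\neq0$ and are bounded.

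\textbf{Step 2: the physical realization.} Let $I=[-\tau_1,\tau_1]$. Define $v^N=v$ for $|t|\ge\tau_N$ and $v^N=U_N$ for $|t|\le\tau_N$. Since $v=U_N$ near $t=\pm\tau_N$, the field $v^N$ is layered for all times, and $A[v^N]=g\,\mathbf 1_{\{|t|>\tau_N\}}$. As $\tau_N\to0$, we get $v^N\to v$ and $A[v^N]\to g$ in $L^2(\T^2\times I)$.

By Lemma \ref{lem:smooth} we can choose $\epsilon_N\to0$ so that the smooth divergence-free fields $u^N=J_{\epsilon_N}v^N$ satisfy
\[
u^N\to v,\qquad A[u^N]\to g\qquad\text{in }L^2(\T^2\times I).
\]
Now choose $\nu_N\downarrow0$ so fast that $\nu_N\Delta u^N\to0$ in $L^2(\T^2\times I)$. Let $\PP$ be the Leray projection. Then $u^N$ solves \eqref{eq:ns} on $I$ with viscosity $\nu_N$ and force
\[
f^N:=\PP A[u^N]-\nu_N\Delta u^N\longrightarrow f:=\PP g\qquad\text{strongly in }L^2(\T^2\times I).
\]
The initial data $u^N(-\tau_1)=J_{\epsilon_N}U_1$ converge strongly to $U_1$. The fields $u^N$ are uniformly bounded, so they also converge weakly-$*$ in $L^\infty(I;L^2)$.

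Strong convergence lets us pass to the limit in the weak formulation. Hence $v$ is a weak solution of the Euler equations with data $U_1$ and force $f\in L^\infty(I;L^2)$, and $u^N$ is a physical realization of it. Condition (2) holds by construction, and (1) follows from Theorem \ref{thm:main}(a).

\textbf{Step 3: the discontinuity.} Away from $t=0$ the field $v$ is layered, so it is continuous in time with values in $L^2(\T^2)$. It therefore coincides with its weakly continuous representative at every $t\ne0$. The value of that representative at $t=0$ is the weak limit of $v(-\tau_n)=U_n$, which is zero. On the other hand, $\|v(t)\|\ge\|v_1(t)\|=1$ for all $t\ne0$. So $v$ has no strongly continuous representative. A subsequence of $u^N$ converging in $C(I;L^2)$ would provide one, so no such subsequence exists.

Finally, let $a=2\tau_1/T$ and $u(t)=a\,v(a(t-T/2))$. Rescale $u^N$ in the same way, multiplying viscosities by $a$ and forces by $a^2$. This transfers the example to $[0,T]$. \qed

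\section{Conclusion}

When the forces converge strongly in $L^2_tL^2_x$, energy balance at almost every time is equivalent to strong convergence in $L^2_tL^2_x$. Energy balance of the weakly continuous representative at every time is equivalent to strong convergence in $C_tL^2_x$. Both statements follow from the identity \eqref{eq:identity} and the pairing in Proposition \ref{prop:key}, and Theorem \ref{thm:example} shows that they cannot be merged.

The applications to rearrangement-invariant spaces in \cite[Section 4]{JLLN} are not affected by the counterexample. There, compactness in $C_tL^2_x$ is established directly from vorticity bounds, and only the implication in Remark \ref{rem:weak} is used. Our example needs a force, and it does not decide whether (2) implies (3) when $f^\nu=f=0$.

\begin{thebibliography}{99}

\bibitem{Ch} A. Cheskidov, \emph{Dissipation anomaly and anomalous dissipation in incompressible fluid flows}, arXiv:2311.04182.

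\bibitem{CLNS} A. Cheskidov, M. C. Lopes Filho, H. J. Nussenzveig Lopes and R. Shvydkoy, \emph{Energy conservation in two-dimensional incompressible ideal fluids}, Comm. Math. Phys. \textbf{348} (2016), 129--143.

\bibitem{De} N. Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003), 249--252.

\bibitem{DP1} L. De Rosa and J. Park, \emph{No anomalous dissipation in two-dimensional incompressible fluids}, arXiv:2403.04668.

\bibitem{DP2} L. De Rosa and J. Park, \emph{Dissipation concentration in two-dimensional fluids}, arXiv:2508.01440.

\bibitem{DY} L. De Rosa and U. K. Yuzbasioglu, \emph{Hamiltonian compactness and dissipation for the generalized SQG equation in the inviscid limit}, arXiv:2604.19732.

\bibitem{JLLN} F. Jin, S. Lanthaler, M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Sharp conditions for energy balance in two-dimensional incompressible ideal flow with external force}, arXiv:2404.12572. Statement numbers refer to the arXiv text.

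\bibitem{LMP} S. Lanthaler, S. Mishra and C. Par\'es-Pulido, \emph{On the conservation of energy in two-dimensional incompressible flows}, Nonlinearity \textbf{34} (2021); arXiv:2001.06195.

\bibitem{LN} M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Energy balance for forced two-dimensional incompressible ideal fluid flow}, arXiv:2107.13432.

\bibitem{Sh} A. Shnirelman, \emph{On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1999), 1--8.

\bibitem{Te} R. Temam, \emph{Navier--Stokes Equations and Nonlinear Functional Analysis}, 2nd ed., SIAM, Philadelphia, 1995.

\end{thebibliography}

\end{document}
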